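# The Secrecy Outage Capacity of the Multiple-Antenna Wire-tap Channel to Within a Constant per Antenna

Claude

*Autonomous unpublished manuscript*

*Abstract*— The slowly fading MIMO wire-tap channel is studied under a short-term power constraint, with no restriction on the codes. For a Rayleigh main channel and no channel state information at the transmitter (CSIT), the secrecy outage capacity is determined in closed form to within a universal constant per transmit antenna. The constant does not depend on the SNR, the outage levels or the array sizes. The eavesdropper may have i.i.d. Rayleigh fading of any strength, or any fixed singular values with isotropic directions. The bound is attained by a periodic *power hopping* scheme, and isotropic Gaussian codebooks of constant power can lose an unbounded amount of rate. The optimal secret diversity-multiplexing tradeoff (DMT) follows for eavesdropper antennas of arbitrary strengths. For every fading law, knowledge of either one of the two links is shown to be as good as knowledge of both, up to two bits per transmit antenna. Finally, feedback of a bounded number of bits does not improve the secret DMT.

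**Keywords: Constant gap, diversity-multiplexing tradeoff, MIMO, outage capacity, secrecy, wire-tap channel.**

## I. INTRODUCTION

A wire-tap code [1], [2] hides a message by adding just enough randomness to exhaust the eavesdropper's channel. Its design therefore depends on both links. When both channel matrices are known to the source, the MIMO secrecy capacity is given in [3], [4]. A source that must deliver a message within one fading block often knows neither matrix. The relevant limit is then the largest rate that is reliable and secret outside an outage event of prescribed probability.

The outage formulation appears in [5] for single antennas. Yuksel and Erkip [6] carried the DMT of Zheng and Tse [7] over to the MIMO wire-tap channel. Let the source, the destination and the eavesdropper have $m$, $n$ and $k$ antennas, with equally strong links. They showed that isotropic Gaussian codebooks without CSIT have the DMT of an $(m-k)\times(n-k)$ channel, and that full CSIT gives the DMT of an $(m-k)\times n$ channel. They noted that the capacity without CSIT is unknown and conjectured that equal-power independent signaling is optimal at high SNR. They also left open the cases of main channel CSIT only and of partial CSIT.

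Related work treats compound channels [8], [9], secure degrees of freedom against an unknown eavesdropper [10], [11], and the optimization of secrecy outage probability and ergodic secrecy rate [12]. These results do not bound the no-CSIT outage capacity uniformly in the SNR and the outage level.

This paper gives three results, each with a converse for all codes.

1. Without CSIT, the secrecy outage capacity equals an explicit piecewise linear function up to a constant per transmit antenna (Theorem 1). The conjecture of [6] holds at the level of the DMT when the links are equally strong. For a weaker eavesdropper it can fail, unless the power is varied within the codeword.
2. For every joint fading law, CSIT for either link is within $2m$ bits of CSIT for both (Theorem 2). This settles the main-channel-only problem of [6].
3. At small outage levels, $B$ bits of feedback add at most $B$ bits of rate, up to a gap of the same kind as in Theorem 1 (Theorem 3).

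The converse pairs the destination with an aligned eavesdropper, an idea taken from [8], [11]. Artificial noise is due to [13]. The main new step is a power schedule that meets the pairing bound, together with an outage analysis that loses only a constant per antenna.

Section II describes the model. Section III treats the case of no CSIT and Section IV the cases with CSIT. Section V concludes.

## II. SYSTEM MODEL AND PRELIMINARIES

The received signals are

$$\mathbf Y_D=\mathbf H_D\mathbf X+\mathbf Z_D,\qquad \mathbf Y_E=\mathbf H_E\mathbf X+\mathbf Z_E,$$

where $\mathbf H_D$ is $n\times m$, $\mathbf H_E$ is $k\times m$, and the noise entries are i.i.d. $\mathcal{CN}(0,1)$. The matrices are constant over the block and are known to both receivers. We write $P=\mathrm{SNR}$. Logarithms are natural, $x^+=\max\{x,0\}$ and $\log^+x=(\log x)^+$.

A code of length $N$ and rate $R$ has a uniform message $W$ with $\lceil e^{NR}\rceil$ values and a stochastic encoder. Every transmitted block has energy at most $NmP$. For given matrices, let $P_e$ be the error probability of the best decoder and let $L=I(W;\mathbf Y_E^N)/N$. Both are random variables, as functions of the fading.

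The rate $R$ is $(\epsilon,\epsilon')$-achievable if some sequence of codes satisfies, for all $\delta>0$,

$$\limsup_{N\to\infty}\Pr(P_e>\delta)\le\epsilon,\qquad \limsup_{N\to\infty}\Pr(L>\delta)\le\epsilon'.$$

The supremum of such rates is $C(\epsilon,\epsilon')$. We write $C(\epsilon)$ when a single bound $\epsilon$ is imposed on the union of the two events, as in [6]. Clearly

$$C(\epsilon/2,\epsilon/2)\le C(\epsilon)\le C(\epsilon,\epsilon).\tag{1}$$

The optimal secret DMT relates $d$ to $r=\lim_{P\to\infty}C(P^{-d})/\log P$.

Except in Section IV-A, $\mathbf H_D$ has i.i.d. $\mathcal{CN}(0,1)$ entries, $\mathbf H_E$ is independent of $\mathbf H_D$, and the law of $\mathbf H_E$ is invariant under right multiplication by unitary matrices. Put

$$q=\min\{m,n\},\qquad M=\max\{m,n\},\qquad c_l=m+n+1-2l\quad(1\le l\le q).$$

Let $\lambda_1\ge\dots\ge\lambda_q$ be the nonzero eigenvalues of $\mathbf H_D^\dagger\mathbf H_D/M$. Their density is proportional to [14]

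$$\prod_l\lambda_l^{M-q}e^{-M\lambda_l}\prod_{i<l}(\lambda_i-\lambda_l)^2.\tag{2}$$

Let $\mu_1\ge\dots\ge\mu_m$ be the eigenvalues of $\mathbf H_E^\dagger\mathbf H_E/M$. Numbers $g_1\ge\dots\ge g_m\ge0$ form a *profile* of the eavesdropper at level $\epsilon'$, with *slack* $\kappa$, if

$$\Pr\Big(\sum_{l\le m}\log^+\frac{\mu_l}{g_l}\le\kappa\Big)\ge1-\epsilon',\tag{3}$$

$$\Pr\Big(\sum_{l\le q}\log^+\frac{g_l}{\mu_l}\le\kappa\Big)\ge3\epsilon'.\tag{4}$$

Here $0/0$ is read as $1$. An eavesdropper with fixed singular values has the profile $g_l=\mu_l$ with $\kappa=0$. Rayleigh eavesdroppers are covered by the next lemma, which is proved in Appendix II.

*Lemma 1:* Let $\epsilon'\le1/10$, $t=\log(1/\epsilon')$, $k'=\min\{k,m\}$ and $K=\max\{k,m\}$. Let $\mathbf H_E$ have independent entries, those in row $l$ being $\mathcal{CN}(0,\gamma_l)$, with $\gamma_1\ge\dots\ge\gamma_k$. Set $g_l=0$ for $l>k'$.

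(a) If all $\gamma_l=\gamma$, then $g_l=\gamma(K+t/k')/M$, $l\le k'$, is a profile with $\kappa=13k'$.

(b) In general, $g_l=t\gamma_l/M$, $l\le k'$, is a profile whose slack depends only on $m$ and $k$.

We also use two standard facts about coding.

*Lemma 2:* Let $\mathbf X=\mathbf U+\mathbf V$, where $\mathbf U$ and $\mathbf V$ are independent and Gaussian. Let their covariances be periodic in time, with average total trace less than $mP$. Let $I_D$ and $I_E$ be the time averages of $I(\mathbf U;\mathbf Y_D)$ and $I(\mathbf U;\mathbf Y_E)$. For any $R,R_d\ge0$ there are codes of rate $R$ such that, in probability,

- $P_e\to0$ on the event $\{R+R_d<I_D\}$;
- $L\to0$ on the event $\{I_E<R_d\}$.

The covariances and $R_d$ may be measurable functions of the CSIT.

*Proof:* Draw one array of i.i.d. standard Gaussian words and scale it to the covariances of $\mathbf U$. Assign $\lceil e^{NR_d}\rceil$ words to each message, choose one uniformly, and add fresh noise $\mathbf V$.

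For fixed matrices, the expected error probability tends to zero if $R+R_d<I_D$. If $I_E<R_d$, the expected variational distance $\tau$ between the law of $(W,\mathbf Y_E^N)$ and a product law tends to zero [15], [16]. Replacing blocks of excessive energy by zero changes both quantities by $o(1)$. Moreover $L\le2\tau R+o(1)$. Now average over the fading, use dominated convergence, and fix a good array. ∎

*Lemma 3:* Fix the matrices. If $P_e\le\delta$ and $L\le\delta$, then for every joint law of the two noises with the given marginals,

$$(1-\delta)R\le\delta+\tfrac1N+\tfrac1NI(\mathbf X^N;\mathbf Y_D^N\mid\mathbf Y_E^N).$$

*Proof:* Use Fano's inequality and $I(W;\mathbf Y_D^N)\le I(W;\mathbf Y_E^N)+I(\mathbf X^N;\mathbf Y_D^N\mid\mathbf Y_E^N)$. ∎

## III. NO CHANNEL STATE INFORMATION AT THE SOURCE

Given a profile, define the *headroom* of mode $l$ as

$$a_l=\min\{\log^+(MP),\ \log^+(1/g_l)\},\qquad 1\le l\le q,$$

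so that $0\le a_1\le\dots\le a_q$. For $D\ge0$ let

$$R^*(D)=\min\Big\{\sum_l(a_l-z_l):\ 0\le z_l\le a_l,\ \sum_lc_lz_l\le D\Big\}.\tag{5}$$

The costs $c_l$ decrease with $l$, so the budget $D$ is best spent on the modes $q,q-1,\dots$ in turn. Hence $R^*$ is the piecewise linear function through the points

$$(D,R)=\Big(\sum_{l>j}c_la_l,\ \sum_{l\le j}a_l\Big),\qquad j=0,\dots,q,$$

and it is zero for larger $D$. Three consequences are used below.

- The minimizer can be chosen with $z_1\le\dots\le z_q$.
- $R^*$ is 1-Lipschitz.
- If $R^*(D)>0$, then for some $j$,

$$c_jR^*(D)=\sum_l\min\{c_l,c_j\}\,a_l-D.\tag{6}$$

*Theorem 1:* Let $0<\epsilon,\epsilon'\le1/10$, and let the eavesdropper have a profile at level $\epsilon'$ with slack $\kappa$. Without CSIT, for all $m,n,k$ and $P$,

$$R^*\big(\log\tfrac1\epsilon\big)-9m-\kappa\ \le\ C(\epsilon,\epsilon')\ \le\ R^*\big(\log\tfrac1\epsilon\big)+4m+\kappa.$$

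Here $\kappa=0$ for fixed singular values, and $\kappa\le13m$ for an i.i.d. Rayleigh eavesdropper.

*Proof:* Put $D=\log(1/\epsilon)$ and $R^*=R^*(D)$. We begin with achievability.

*The schedule.* We may assume $R^*>9m+\kappa$. Then $MP>1$, and we take $j$ from (6). The source uses a period of $c_j$ symbols, of which $\nu_i$ are of type $i$, for $j\le i\le q$. The counts are determined by

$$\sum_{i\ge j}\nu_i=c_j,\qquad \sum_{i\ge l}\nu_i=c_l+1\quad(j<l\le q).\tag{7}$$

For $j<q$ they are $1,2,\dots,2,c_q+1$. A symbol of type $i$ has

$$\mathbf U\sim\mathcal{CN}\Big(0,\frac{e^{a_i}}{3M}\mathbf I_m\Big),\qquad \mathbf V\sim\mathcal{CN}\Big(0,\frac1{3M}\mathbf I_m\Big).$$

Its power per antenna is at most $2P/3$. One codebook runs across all the symbols.

*The two information rates.* Define

$$x(\lambda)=\log(1+3/\lambda),\qquad \phi(x)=\frac1{c_j}\sum_{i=j}^q\nu_i(a_i-x)^+.$$

In a symbol of type $i$, a mode of normalized gain $\lambda$ carries $\log(1+e^{a_i-x(\lambda)})$ nats about $\mathbf U$. Therefore

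$$I_D\ge\sum_{l\le q}\phi(x(\lambda_l)).$$

Since $e^{-x(\mu)}\le\min\{1,\mu\}$, mode $l$ of the eavesdropper carries at most

$$\log2+\big(a_i-\log^+(1/g_l)\big)^++\log^+(\mu_l/g_l).$$

The middle term is at most $(a_i-a_l)^+$ for $l\le q$, and it vanishes for $l>q$. By (3), with probability at least $1-\epsilon'$,

$$I_E<R_d:=\sum_{l\le q}\phi(a_l)+m+\kappa.$$

*Decoding outage.* Appendix I shows that for every real $T$,

$$\Pr\Big(\sum_l\phi(x(\lambda_l))\le\sum_l\phi(a_l)+T\Big)\le\exp\Big(c_j(T+8q)-\sum_l\min\{c_l,c_j\}a_l\Big).\tag{8}$$

Take $R=R^*-9m-\kappa$ and $T=R^*-8m$. By (6) and (8), $\Pr(I_D\le R+R_d)\le e^{-D}=\epsilon$. Lemma 2 now gives the lower bound.

We turn to the converse.

*Two fading events.* Fix $D'\ge0$ and a nondecreasing minimizer $z$ of (5) with budget $D'$. By Markov's inequality, the set of ordered vectors $\lambda'$ with $\sum_l\lambda_l'\le2q$ has probability at least $1/2$ under (2). Let $\mathcal E_D$ be its image under the map $\lambda_l=e^{-z_l}\lambda'_l$.

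This map preserves the ordering, and for $i<l$ we have $\lambda_i-\lambda_l\ge e^{-z_i}(\lambda'_i-\lambda'_l)$. Including the Jacobian, (2) gives

$$p_D:=\Pr(\mathcal E_D)\ge\tfrac12\exp\Big(-\sum_l\big(M-q+1+2(q-l)\big)z_l\Big)\ge\tfrac12e^{-D'}.\tag{9}$$

Let $\mathcal E_E$ be the event in (4). Its probability is $p_E\ge3\epsilon'$.

*An aligned pair bounds the rate.* Call two matrices *aligned* if one unitary matrix diagonalizes both $\mathbf H_D^\dagger\mathbf H_D$ and $\mathbf H_E^\dagger\mathbf H_E$, with both sets of eigenvalues in decreasing order. Suppose that an aligned pair in $\mathcal E_D\times\mathcal E_E$ has $P_e\le\delta$ and $L\le\delta$.

The channel then splits into parallel scalar channels, with average input powers $P_l$ satisfying $\sum_lP_l\le mP$. In each of them, couple the noises so that the weaker output is a degraded version of the stronger one. The bound for the degraded Gaussian wire-tap channel gives

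$$\frac1NI(\mathbf X^N;\mathbf Y_D^N\mid\mathbf Y_E^N)\le\sum_{l\le q}\log^+\frac{1+MP_l\lambda_l}{1+MP_l\mu_l}.$$

Each ratio is at most $\max\{1,\lambda_l/\mu_l\}$. Because $z_l\le\log^+(MP)$, it is also at most

$$\max\{1,MP\}\,e^{-z_l}(1+P_l/P)(1+\lambda_l').$$

Using whichever bound corresponds to the minimum in the definition of $a_l$, term $l$ is at most

$$a_l-z_l+\log(1+P_l/P)+\log(1+\lambda'_l)+\log^+(g_l/\mu_l).$$

We sum over $l$ and apply Jensen's inequality to the two middle terms. Lemma 3 then yields

$$(1-\delta)R\le\delta+\tfrac1N+R^*(D')+m\log6+\kappa.\tag{10}$$

*Such a pair exists.* The diagonalizing unitary matrices $\mathbf S_D$ and $\mathbf S_E$ can be taken Haar distributed and independent of the eigenvalues. Put

$$h(\mathbf S)=\Pr(P_e\le\delta\mid\mathcal E_D,\mathbf S_D=\mathbf S),\qquad e(\mathbf S)=\Pr(L>\delta\mid\mathcal E_E,\mathbf S_E=\mathbf S).$$

Without CSIT, $P_e$ depends only on $\mathbf H_D$ and $L$ depends only on $\mathbf H_E$. If no pair as above exists, then $h(\mathbf S)>0$ forces $e(\mathbf S)=1$ for almost every $\mathbf S$. Thus $e\ge h$, and

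$$\Pr(L>\delta)\ge p_E\,\mathbb E\,h\ge p_E\big(1-\Pr(P_e>\delta)/p_D\big).$$

Choose $D'=D-\log6$, so that $p_D\ge3\epsilon$. For an $(\epsilon,\epsilon')$-achievable rate, the right side is then at least $2\epsilon'-o(1)$, which is impossible for large $N$. Hence (10) holds for all large $N$. Let $N\to\infty$ and then $\delta\to0$. The Lipschitz property gives $R\le R^*+(m+1)\log6+\kappa\le R^*+4m+\kappa$. ∎

Formula (5) has a simple reading. Fading can remove headroom from mode $l$ at a cost of $c_l$ in the outage exponent per nat. Once that mode has fallen to the level of the eavesdropper's mode $l$, further fading does no additional harm. The counts (7) make the coding scheme share this worst case.

*Corollary 1:* Let the eavesdropper be as in Lemma 1, with $\gamma_l=P^{\beta_l-1}$ and $\beta_1\ge\dots\ge\beta_k\ge0$. Put $w_l=(1-\beta_l)^+$ for $l\le k$ and $w_l=1$ for $l>k$. Without CSIT, the optimal secret DMT $d^*(r)$, $r>0$, is the piecewise linear function through the points

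$$(r,d)=\Big(\sum_{l\le j}w_l,\ \sum_{j<l\le q}c_lw_l\Big),\qquad j=0,\dots,q,$$

and it is zero for larger $r$.

*Proof:* Use (1), Theorem 1 and Lemma 1(b) with outage levels of order $P^{-d}$. Then $\log t=o(\log P)$, so $a_l/\log P\to w_l$. ∎

If all $\beta_l=1$, this is the $(m-k)\times(n-k)$ curve of [6], which is therefore optimal over all codes.

With unequal links, constant power can be strictly worse. Take $m=n=3$, $k=2$, $\beta_1=\beta_2=1/3$ and $0<r\le1/3$. Corollary 1 gives $d^*(r)=19/3-5r$. The schedule sends two symbols out of five at power of order $P$, and the other three at power of order $P^{2/3}$.

Now consider the secrecy rate $I(\mathbf X;\mathbf Y_D)-I(\mathbf X;\mathbf Y_E)$ of [6], with an isotropic Gaussian input of constant power $P^{1-u}$, $0\le u<1$. By [7], its diversity is

$$(1-u)\,d_{3,3}\Big(\frac{r+2(1/3-u)^+}{1-u}\Big),$$

where $d_{3,3}$ is the ordinary $3\times3$ DMT. This equals $17/3+u-5r$ for $u\le1/3$ and decreases for larger $u$. The best constant power thus gives $6-5r$. At equal diversity in this range, the loss in rate is $\frac1{15}\log P$ to leading order.

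## IV. CHANNEL STATE INFORMATION AT THE SOURCE

### A. Either Link Suffices

In this subsection $(\mathbf H_D,\mathbf H_E)$ has an arbitrary joint law. Let $C^D(\epsilon)$, $C^E(\epsilon)$ and $C^{DE}(\epsilon)$ be the outage capacities when the source knows $\mathbf H_D$, $\mathbf H_E$, or both. Write $\mathbf A=\mathbf H_D^\dagger\mathbf H_D$ and $\mathbf G=\mathbf H_E^\dagger\mathbf H_E$, and define

$$J=\log\frac{|\mathbf I+P(\mathbf A+\mathbf G)|}{|\mathbf I+P\mathbf G|},\qquad J_\epsilon=\sup\{R:\Pr(J<R)\le\epsilon\}.$$

*Theorem 2:* For every fading law, every $P$ and every $0<\epsilon<1$, each of $C^D(\epsilon)$, $C^E(\epsilon)$ and $C^{DE}(\epsilon)$ lies within $m\log2$ of $J_\epsilon$.

*Proof:* For the upper bound, apply Lemma 3 with independent noises. As shown in [3], the conditional mutual information per symbol is at most

$$f(\mathbf Q)=\log\frac{|\mathbf I+\mathbf Q(\mathbf A+\mathbf G)|}{|\mathbf I+\mathbf Q\mathbf G|},$$

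where $\mathbf Q$ is the average input covariance, so that $\operatorname{Tr}\mathbf Q\le mP$.

For $\mathbf Q\succ0$ we have $f(\mathbf Q)=\log|\mathbf I+\mathbf H_D(\mathbf Q^{-1}+\mathbf G)^{-1}\mathbf H_D^\dagger|$, so $f$ is increasing. Also, for $\mathbf T\succeq0$,

$$|\mathbf I+P\mathbf T|\le|\mathbf I+(P\mathbf I+\mathbf Q)\mathbf T|\le|\mathbf I+P\mathbf T|\,|\mathbf I+\mathbf Q/P|.$$

Hence $f(\mathbf Q)\le f(P\mathbf I+\mathbf Q)\le J+m\log2$. Outside outage we must therefore have $J\ge(1-\delta)R-\delta-1/N-m\log2$, which gives the upper bound.

For the lower bounds, let $0<R<J_\epsilon-m\log2$. Choose $\eta>0$ such that $\Pr(J\le R+m\log2+\eta)\le\epsilon$. Scaling the covariances below by a factor slightly less than one makes the power inequality strict, and changes $I_D$ and $I_E$ by a uniformly small amount.

If $\mathbf H_E$ is known, take $\mathbf V=0$ and give $\mathbf U$ the covariance $(\mathbf I/P+\mathbf G)^{-1}$. Then $I_D=J$ and $I_E<m\log2$. Apply Lemma 2 with $R_d=m\log2$.

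If $\mathbf H_D$ is known, give $\mathbf V$ the covariance $\mathbf K=(\mathbf I/P+\mathbf A)^{-1}$ and give $\mathbf U$ the covariance $P\mathbf I-\mathbf K$. Since

$$|\mathbf I+\mathbf K\mathbf G|=\frac{|\mathbf I+P(\mathbf A+\mathbf G)|}{|\mathbf I+P\mathbf A|},$$

we obtain

$$I_D-I_E=J-\log|\mathbf I+\mathbf K\mathbf A|\ge J-m\log2.$$

The source knows $I_D$, so it can set $R_d=(I_D-R-\eta/2)^+$. Both conditions of Lemma 2 then hold whenever $J>R+m\log2+\eta$. ∎

In the Rayleigh model of [6] with $k<m$, main channel CSIT alone therefore achieves the full-CSIT curve, that of an $(m-k)\times n$ channel. Unlike null-space artificial noise [13], the noise $\mathbf V$ also fills the weak directions of the main channel, up to the destination's noise level. This is why the gap is uniform, although the masked scheme analyzed in [3] can be arbitrarily far from capacity.

### B. Limited Feedback

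We return to the Rayleigh main channel. The source now learns an arbitrary measurable function $F(\mathbf H_D)$ with at most $2^B$ values. Let $C^{(B)}(\epsilon)$ be the resulting outage capacity.

*Theorem 3:* Suppose that $2^B\le1/(16\epsilon)$. Define $R^*$ from a profile at level $1/10$ with slack $\kappa$. Then

$$C^{(B)}(\epsilon)\le R^*\Big(\log\frac1{16\cdot2^B\epsilon}\Big)+m\log6+\kappa\le R^*\big(\log\tfrac1\epsilon\big)+B\log2+5m+\kappa.$$

*Proof:* Repeat the converse of Theorem 1 with $D'=-\log(16\cdot2^B\epsilon)$. Then $p_D\ge8\cdot2^B\epsilon$ and $p_E\ge0.3$. Each feedback value $b$ selects a code. Put

$$v_b=\Pr(P_e\le\delta,\ F=b\mid\mathcal E_D).$$

For an achievable rate, $\sum_bv_b\ge7/8-o(1)$. Also $\Pr(F=b)\ge p_Dv_b$.

Suppose that no aligned pair in $\mathcal E_D\times\mathcal E_E$ is both reliable and secret. The argument used before, applied to code $b$, shows that this code has $L>\delta$ with probability at least $p_Ev_b$ over $\mathbf H_E$. By independence of the two links and the Cauchy–Schwarz inequality,

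$$\Pr(L>\delta)\ge p_Ep_D\sum_bv_b^2\ge0.3\cdot8\,\epsilon\,\big(7/8-o(1)\big)^2.$$

For large $N$ the right side exceeds $1.8\epsilon$, a contradiction. So (10) holds, which gives the first inequality. The second follows from the Lipschitz property. ∎

In the setting of Corollary 1, feedback of $\alpha\log_2P$ bits therefore raises the secret diversity by at most $\alpha$. Feedback of $o(\log P)$ bits does not change the secret DMT.

## V. CONCLUSION

The secrecy outage capacity of the Rayleigh MIMO wire-tap channel without CSIT has been found to within a universal constant per transmit antenna. It is governed by the headroom of each main channel mode over the corresponding eavesdropper mode, and it is approached by hopping among at most $\min\{m,n\}$ power levels. Exact knowledge of either link recovers the full-CSIT performance to within $2m$ bits, whereas a few bits of feedback do not change the secret DMT.

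The results fall short of an exact capacity formula, and the constants have not been optimized. Theorem 3 is only an upper bound. The optimal tradeoff for feedback rates proportional to $\log P$, or for noisy channel estimates, is not determined here.

## APPENDIX I
## PROOF OF THE OUTAGE BOUND (8)

*An adapted basis.* The unordered eigenvalues $y_i=M\lambda_i$ have density $\frac1{q!}\det[f_l(y_i)]^2$. Here $f_1,\dots,f_q$ is any orthonormal basis of the space of functions $y^{(M-q)/2}e^{-y/2}p(y)$ on $(0,\infty)$ with $\deg p<q$ [14]. We choose

$$f_l(y)\ \propto\ y^{(c_l-1)/2}\,e^{-y/2}\,L_{l-1}^{(c_l)}(y),$$

where $L_d^{(c)}$ is the generalized Laguerre polynomial. For $i<l$, the product $f_if_l$ equals $y^{c_l}e^{-y}L_{l-1}^{(c_l)}(y)$ times a polynomial of degree $l-2$. The functions are therefore orthogonal.

Write $c=c_l$, $d=l-1$ and $b=L_d^{(c)}(0)=\binom{d+c}{c}$. By orthogonality and the identity $L_d^{(c)}=\sum_{i\le d}L_i^{(c-1)}$,

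$$\int_0^\infty y^{c-1}e^{-y}L_d^{(c)}(y)^2\,dy=b\int_0^\infty y^{c-1}e^{-y}L_d^{(c)}(y)\,dy=b\,\Gamma(c).$$

Moreover $|L_d^{(c)}(y)|\le be^{y/2}$ for $y\ge0$ [17, 22.14.13], and $d+c\le2M$. So a random variable $\xi_l$ with density $f_l^2$ satisfies

$$\Pr(\xi_l\le y)\le\frac{b\,y^c}{c!}\le\Big(\frac{2e^2My}{c^2}\Big)^c.$$

Put $x_l=x(\xi_l/M)$ and $s_l=\log(8e^2M^2/c_l^2)$, which exceeds $\log4$. For $x\ge\log4$, the event $x_l\ge x$ implies $\xi_l/M\le4e^{-x}$. Hence, for all real $x$,

$$\Pr(x_l\ge x)\le e^{-c_l(x-s_l)}.\tag{11}$$

Since $c_l\ge M(q-l+1)/q$, we have $\sum_l\log(M/c_l)\le\log(q^q/q!)\le q$. Therefore

$$\sum_l(s_l+1)\le(5+\log8)q\le7.1\,q.\tag{12}$$

*One mode at a time.* Let $\psi_l(x)=c_j(\phi(a_l)-\phi(x))$ for $x\ge0$. This function is nondecreasing and vanishes at $a_l$. Its slope is $\sum_{i\ge j:\,a_i>x}\nu_i$.

For $l\le j$, the slope equals $c_j$ to the left of $a_l$ and never exceeds $c_j$. For $l>j$, (7) shows that it is at least $c_l+1$ to the left of $a_l$ and at most $c_l-1$ to the right. Thus

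$$\psi_l(x)\le\begin{cases}c_j(x-a_l),&l\le j,\\ c_l(x-a_l)-|x-a_l|,&l>j.\end{cases}$$

By (11), $x_l$ is stochastically dominated by $s_l$ plus an exponential variable of rate $c_l$. Consequently

$$\mathbb E\,e^{\psi_l(x_l)}\le\begin{cases}\dfrac{c_l}{c_l-c_j}\,e^{c_j(s_l-a_l)},&l<j,\\[2mm] 2c_l\,e^{c_l(s_l-a_l)},&l>j.\end{cases}$$

For $l<j$ the prefactor is at most $1+c_j/2$, and for $l>j$ it is at most $2c_j$. Both are at most $e^{c_j}$. So for $l\ne j$,

$$\mathbb E\,e^{\psi_l(x_l)}\le\exp\big(c_j(s_l+1)-\min\{c_l,c_j\}a_l\big).\tag{13}$$

For $l=j$ we use the tail bound itself. For every real $u$,

$$\Pr(\psi_j(x_j)\ge u)\le\exp\big(-u+c_j(s_j-a_j)\big).\tag{14}$$

*Combining the modes.* Expand the determinant along the row $f_j$, with minors $\Delta_i$. The Cauchy–Schwarz inequality gives

$$\det[f_l(y_i)]^2\le q\sum_if_j(y_i)^2\Delta_i^2.$$

So any symmetric event has probability at most $q$ times its probability under the following law. One point is $\xi_j$. The other points $y'_1,\dots,y'_{q-1}$ are independent of it, with density $\frac1{(q-1)!}\det[f_l(y_i')]_{l\ne j}^2$. Put

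$$\Psi=c_j\sum_{l\ne j}\phi(a_l)-c_j\sum_{i=1}^{q-1}\phi\big(x(y'_i/M)\big).$$

The event in (8) becomes $\psi_j(x_j)\ge-c_jT-\Psi$. Conditioning on $\Psi$ and using (14), the left side of (8) is at most

$$q\,e^{c_j(T+s_j-a_j)}\,\mathbb E\,e^{\Psi}.\tag{15}$$

Let $\omega(y)=e^{-c_j\phi(x(y/M))}$. Andréief's identity, followed by Hadamard's inequality for a positive semidefinite matrix, gives

$$\mathbb E\prod_i\omega(y_i')=\det\Big[\int f_lf_{l'}\,\omega\Big]_{l,l'\ne j}\le\prod_{l\ne j}\int f_l^2\,\omega.$$

Thus $\mathbb E\,e^\Psi\le\prod_{l\ne j}\mathbb E\,e^{\psi_l(x_l)}$. Substitute (13) into (15), and use (12) together with $q\le e^{0.9qc_j}$. This proves (8). ∎

## APPENDIX II
## PROOF OF LEMMA 1

Write $\mathbf H_E=\operatorname{diag}(\sqrt{\gamma_l})\,\mathbf W$, where $\mathbf W$ has i.i.d. $\mathcal{CN}(0,1)$ entries. Since $\mathbb E\,e^{\|\mathbf W\|_F^2/2}=2^{km}$,

$$\Pr\big(\|\mathbf W\|_F^2\le2(t+km)\big)\ge1-\epsilon'.\tag{16}$$

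Let $\mathcal S$ be any set of matrices of probability at least $1/2$ on which $\|\mathbf W\|_F^2\le4km$. Put $\theta=1+t/(20km)$. A change of variables gives

$$\Pr(\mathbf W\in\sqrt\theta\,\mathcal S)\ge\tfrac12e^{-4km(\theta-1)}=\tfrac12e^{-t/5}\ge3e^{-t},\tag{17}$$

where the last step uses $t\ge\log10$. Note also that $\Pr(\|\mathbf W\|_F^2>4km)\le1/4$.

(a) Let $\sigma_1,\dots,\sigma_{k'}$ be the nonzero eigenvalues of $\mathbf W^\dagger\mathbf W$, so that $\mu_l=\gamma\sigma_l/M$. On the event (16), Jensen's inequality gives

$$\sum_l\log^+\frac{\mu_l}{g_l}\le k'\log\Big(1+\frac{\|\mathbf W\|_F^2}{km+t}\Big)\le k'\log3.$$

This is (3).

The product $\prod_l\sigma_l$ is distributed as a product of independent unit-scale gamma variables with shapes $K,K-1,\dots,K-k'+1$. A gamma variable of integer shape $s$ has mean logarithm at least $\log s-0.58$. Also $K!/(K-k')!\ge(K/e)^{k'}$. Hence

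$$\mathbb E\sum_l\log^+\frac K{\sigma_l}\le\mathbb E\sum_l\log\frac K{\sigma_l}+\mathbb E\sum_l\log\Big(1+\frac{\sigma_l}K\Big)\le(1.58+\log2)k'\le2.3k'.$$

Let $\mathcal S$ be the set on which $\sum_l\log^+(K/\sigma_l)\le9.2k'$ and $\|\mathbf W\|_F^2\le4km$. By Markov's inequality it has probability at least $1/2$. Since $K+t/k'\le20\theta K$, on $\sqrt\theta\,\mathcal S$ we have

$$\sum_l\log^+\frac{g_l}{\mu_l}\le(9.2+\log20)k'\le13k'.$$

With (17), this is (4).

(b) Let $\sigma$ be the smallest squared singular value of the first $k'$ rows of $\mathbf W$. For $l\le k'$,

$$\gamma_l\,\sigma\le M\mu_l\le\gamma_l\|\mathbf W\|_F^2.$$

On the event (16), this gives $\mu_l/g_l\le2+2km$, which proves (3). Next choose $\sigma_0>0$, depending only on $m$ and $k$, such that $\Pr(\sigma<\sigma_0)\le1/4$. Let $\mathcal S=\{\sigma\ge\sigma_0,\ \|\mathbf W\|_F^2\le4km\}$. On $\sqrt\theta\,\mathcal S$ we have $g_l/\mu_l\le20km/\sigma_0$. With (17), this proves (4). ∎

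## REFERENCES

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

[3] A. Khisti and G. W. Wornell, "Secure transmission with multiple antennas—Part II: The MIMOME wiretap channel," *IEEE Trans. Inf. Theory*, vol. 56, no. 11, 2010.

[4] F. Oggier and B. Hassibi, "The secrecy capacity of the MIMO wiretap channel," *IEEE Trans. Inf. Theory*, vol. 57, no. 8, 2011.

[5] J. Barros and M. R. D. Rodrigues, "Secrecy capacity of wireless channels," in *Proc. IEEE Int. Symp. Inf. Theory*, 2006.

[6] M. Yuksel and E. Erkip, "Diversity-multiplexing tradeoff for the multiple-antenna wire-tap channel," arXiv:0906.4615.

[7] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 5, 2003.

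[8] Y. Liang, G. Kramer, H. V. Poor, and S. Shamai, "Compound wiretap channels," *EURASIP J. Wireless Commun. Netw.*, 2009.

[9] R. F. Schaefer and S. Loyka, "The secrecy capacity of compound Gaussian MIMO wiretap channels," *IEEE Trans. Inf. Theory*, vol. 61, no. 10, 2015.

[10] X. He and A. Yener, "MIMO wiretap channels with arbitrarily varying eavesdropper channel states," arXiv:1007.4801.

[11] X. He, A. Khisti, and A. Yener, "MIMO broadcast channel with an unknown eavesdropper: Secrecy degrees of freedom," arXiv:1311.2651.

[12] C. Leroy, T. Arbi, B. Geller, and O. Rioul, "On the optimum secrecy outage probability and ergodic secrecy rate over wireless channels," arXiv:2604.22587.

[13] S. Goel and R. Negi, "Guaranteeing secrecy using artificial noise," *IEEE Trans. Wireless Commun.*, vol. 7, no. 6, 2008.

[14] İ. E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, vol. 10, no. 6, 1999.

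[15] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory*, vol. 52, no. 4, 2006.

[16] M. R. Bloch and J. N. Laneman, "Strong secrecy from channel resolvability," *IEEE Trans. Inf. Theory*, vol. 59, no. 12, 2013.

[17] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*. National Bureau of Standards, 1964.
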